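# A short pathwise proof of the law of large numbers for many-server queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaspi and Ramanan proved that, in a queue with $N\to\infty$ servers, the scaled number of customers and the measure of their ages in service converge to the unique solution of a system of fluid equations. We give a short, self-contained proof. Its only probabilistic estimate is Hoeffding's inequality for coin tosses. It uses no martingales, no tightness criteria for processes and no identification of subsequential limits. It applies to every service distribution with a density and gives almost sure convergence.

## 1. The theorem

Let $G$ be a distribution function on $[0,\infty)$ with density $g$. Put $\bar G=1-G$, with $\bar G=1$ on $(-\infty,0]$, and let $M=\sup\{x:G(x)<1\}$. On $[0,M)$ the hazard rate $h=g/\bar G$ is locally integrable, and $\bar G(x)=\exp(-\int_0^xh)$.

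Functions given only on $[0,M)$ are set to zero on $[M,\infty)$. Let $\mathcal M$ be the space of sub-probability measures on $[0,M)$ with the weak topology. We write $\langle f,\nu\rangle=\int f\,d\nu$ and $(g*u)(t)=\int_0^tg(t-r)u(r)\,dr$.

**The queue.** There are $N$ servers, working first-come-first-served and never idling while a customer waits. Number the customers $1,2,\dots$ in order of entry into service, beginning with those in service at time $0$, oldest first.

Customer $j$ has service time $v_j$ and enters service at time $s_j$. If it is in service at time $0$ with age $a_j\in[0,M)$, then $s_j=-a_j$. Otherwise $s_j\in(0,\infty]$, and we put $a_j=0$. The dependence of these variables on $N$ is suppressed. Thus
$$-M<s_1\le s_2\le\cdots. \tag{1}$$

All counts are divided by $N$. Let $E^N(t)$, $K^N(t)$ and $D^N(t)$ count the arrivals, entries into service and departures in $(0,t]$. Let $X^N(t)$ count the customers present. The age measure is
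$$\nu^N_t=\frac1N\sum_j\mathbf 1\{s_j\le t<s_j+v_j\}\,\delta_{t-s_j}.$$

By *data* we mean a triple $(E,x_0,\nu_0)$ in which $E$ is nondecreasing and càdlàg with $E(0)=0$, $x_0\ge0$, and $\nu_0\in\mathcal M$ has mass $x_0\wedge1$. Put
$$Y=x_0+E,\qquad b=x_0\wedge1,$$
and define $Y^N,b^N$ likewise from $(E^N,X^N(0),\nu_0^N)$. We make two assumptions.

**(S)** Given $\nu_0^N$, the $v_j$ are independent, and $v_j$ has law $G$ conditioned to exceed $a_j$.

**(A)** There are possibly random data such that, almost surely, $E^N\to E$ in the Skorokhod $J_1$ topology, $X^N(0)\to x_0$, and $\nu_0^N\to\nu_0$.

Assumption (S) is the service model of [1], whose §3.3.2 spells out the convention for initial customers. Assumption (A) is Assumption 1 of [1] without its moment conditions. The function $E$ may jump, and $\nu_0$ may have atoms.

**The fluid equations** [1, Definition 3.3]. A càdlàg path $(X,\nu)$ in $\mathbb R_+\times\mathcal M$, starting at $(x_0,\nu_0)$, is a solution if the following hold. First, $D(t):=\int_0^t\langle h,\nu_r\rangle\,dr$ is finite for all $t$. Second,
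$$X=Y-D,\qquad \langle1,\nu\rangle=X\wedge1,\qquad K:=\langle1,\nu\rangle-b+D. \tag{2}$$
Third, for all $t\ge0$ and all $\varphi=\varphi(x,r)$ in $C^1_c([0,M)\times\mathbb R_+)$,
$$\langle\varphi(\cdot,t),\nu_t\rangle=\langle\varphi(\cdot,0),\nu_0\rangle+\int_{(0,t]}\varphi(0,r)\,dK(r)+\int_0^t\langle(\varphi_x+\varphi_r-h\varphi)(\cdot,r),\nu_r\rangle\,dr. \tag{3}$$

The relations (2) give
$$K=\bigl(Y\wedge(1+D)\bigr)-b, \tag{4}$$
so $K$ is automatically nondecreasing, with $K(0)=0$. The $N$-server processes also satisfy (2), by conservation of customers and non-idling. Hence they satisfy (4).

**Theorem 1.** *Let $G$ have a density.*

**(a)** *For any data the fluid equations have exactly one solution. For bounded Borel $f$ it satisfies*
$$\langle f,\nu_t\rangle=\int f(x+t)\frac{\bar G(x+t)}{\bar G(x)}\,\nu_0(dx)+\int_{(0,t]}f(t-s)\bar G(t-s)\,dK(s). \tag{5}$$
*If $E$ is absolutely continuous, then so is $K$, with $K'=E'$ a.e. on $\{X\le1\}$ and $K'=\langle h,\nu\rangle$ a.e. on $\{X\ge1\}$. If $\nu_0$ is also absolutely continuous, then so is every $\nu_t$.*

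**(b)** *Under (S) and (A), $(X^N,\nu^N)$ converges almost surely to this solution, in the $J_1$ topology on paths in $\mathbb R_+\times\mathcal M$.*

Part (a) contains Theorem 3.4 of [1]. Part (b) contains all three assertions of the main result, Theorem 3.5 of [1]: relative compactness, convergence in distribution, and identification of limit points. Section 4 treats the remaining principal result of [1], on long-time behaviour.

## 2. Earlier work and what is new

Kaspi and Ramanan [1] proved uniqueness and convergence in distribution for continuous $h$. Their journal version [2] proves uniqueness for general $h$, and convergence when $h$ is bounded or lower semicontinuous near $M$. They derive a stochastic transport equation, compute its compensators, prove tightness, and pass to the limit in the possibly unbounded hazard term. Kang and Ramanan [3] extended this programme to abandonment, and it remains in use in 2026 [5]. Walsh Zuñiga [4] extended the limit theorem to service laws without a density, so I claim no priority for dropping conditions on $h$.

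Simpler methods are known for related statements, and I use ideas from them.

- Reed [6] and Puhalskii and Reed [7] treat entries into service as arrivals to an infinite-server queue. This gives the limit of the customer count, for general $G$, through a scalar convolution equation equivalent to (9) below. They do not treat the age measure or equation (3).
- Zhang [8] treats residual service times, with a linear arrival limit. He solves the fluid model by contraction and uses Glivenko–Cantelli estimates over consecutive customers. He then proves precompactness and identifies the limits.
- Wang and Chakraborty [9] combine a uniform law of large numbers with a contraction in Bielecki's weighted norm, for the occupancy of loss queues.

The new contribution is a direct proof of the whole age-measure theorem, including its characterisation by (3). It rests on three simplifications.

1. By (1), customers who enter service at nearly the same time have consecutive labels. One coin-tossing estimate therefore handles initial and later customers together, however the entry times depend on the service times. This replaces the stochastic equation and the martingale analysis of [1, §§5.1–5.2].
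2. The contraction that solves the fluid equations also bounds $D^N-D$, even when $E$ jumps. Convergence of the ages then follows from an explicit formula. This replaces the tightness and identification arguments of [1, §§5.3–5.4].
3. The hazard rate never enters the passage $N\to\infty$. It is handled in one deterministic lemma with two choices of test function, which replaces [1, §4.3].

As a by-product, the convergence is almost sure. The arrivals need not be Markovian, integrable, or independent of the service times, and $G$ need not have a finite mean.

The duality method in Lemma 2 is classical; see [10, Appendix A] for continuous rates. The device of placing idle servers at age zero, used in §3.4, comes from [1].

## 3. Proof of Theorem 1

For $s>-M$ and $t\ge0$ put
$$p(s,t)=\frac{\bar G(t-s)}{\bar G(-s)}.$$
This is the probability that a customer with entry time $s$ has not left by time $t$, given that it had not left by time $0$. The function $p$ is continuous, takes values in $[0,1]$, and is nonincreasing in $t$. It equals $1$ for $t\le s^+$ and $0$ for $t-s\ge M$.

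Let $\nu_0\in\mathcal M$ have mass $b$, and let $K$ be any nondecreasing càdlàg function with $K(0)=0$. Define the *entry measure* $\alpha$ on $(-M,\infty)$ as the image of $\nu_0$ under $x\mapsto-x$, plus $dK$ on $(0,\infty)$. Define finite measures $\mu_t$ on $[0,M)$ by
$$\langle f,\mu_t\rangle=\int_{s\le t}f(t-s)\,p(s,t)\,\alpha(ds). \tag{6}$$
This is the right side of (5). By dominated convergence, $\mu$ is càdlàg.

Put $D_0(t)=\int(1-p(-x,t))\,\nu_0(dx)$. Since $\int_{(0,t]}G(t-s)\,dK(s)=(g*K)(t)$, we have
$$b+K(t)-\langle1,\mu_t\rangle=\int\bigl(1-p(s,t)\bigr)\,\alpha(ds)=D_0(t)+(g*K)(t). \tag{7}$$
By the middle expression, this function of $t$ is continuous and nondecreasing, and vanishes at $0$. The same is true of $D_0$.

### 3.1. The transport equation

**Lemma 2.** *Fix $\nu_0$ and $K$ as above. Then $\mu$ is the unique càdlàg path $\nu$ of finite measures on $[0,M)$ that starts at $\nu_0$, has $\int_0^t\langle h,\nu_r\rangle\,dr<\infty$ for all $t$, and satisfies (3). Moreover, $\int_0^t\langle h,\mu_r\rangle\,dr=D_0(t)+(g*K)(t)$.*

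*Proof.* For fixed $s$, the function $r\mapsto p(s,r)$ is absolutely continuous on $[s^+,\infty)$. It starts at $1$ and has derivative $-h(r-s)p(s,r)$ a.e. By Tonelli's theorem, $\int_0^t\langle h,\mu_r\rangle\,dr$ therefore equals the middle expression in (7). For $s\le t$ the product rule gives
$$\varphi(t-s,t)\,p(s,t)=\varphi(s^+-s,s^+)+\int_{s^+}^t(\varphi_x+\varphi_r-h\varphi)(r-s,r)\,p(s,r)\,dr.$$
Integrating against $\alpha(ds)$ over $s\le t$ shows that $\mu$ satisfies (3).

Now let $\nu$ be any path as in the statement, and fix $t>0$. In (3) we may use any $C^1$ function on $[0,M)\times[0,t]$ that vanishes for $x\ge L$, for some $L<M$, since it extends to a test function.

First take $\varphi(x,r)=\int_x^M\rho$, where $0\le\rho\in C_c[0,M)$. Dropping the nonnegative terms $\langle\varphi,\nu_t\rangle$ and $\int_0^t\langle h\varphi,\nu_r\rangle\,dr$ gives
$$\int_0^t\langle\rho,\nu_r\rangle\,dr\le\bigl(b+K(t)\bigr)\int_0^M\rho(x)\,dx. \tag{8}$$
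This is an inequality between Radon measures, so it holds for all Borel $\rho\ge0$.

Next let $f\in C^1_c[0,M)$ vanish on $[L,M)$, where $L<M$. Let $k\ge0$ be continuous on $[0,\infty)$, and take
$$\varphi(x,r)=f(x+t-r)\exp\Bigl(-\int_x^{x+t-r}k\Bigr).$$
Then $\varphi_x+\varphi_r=k\varphi$, so (3) reads
$$\langle f,\nu_t\rangle=\langle\varphi(\cdot,0),\nu_0\rangle+\int_{(0,t]}\varphi(0,r)\,dK(r)+\int_0^t\langle(k-h)\varphi(\cdot,r),\nu_r\rangle\,dr.$$
By (8), the last term has absolute value at most $\|f\|_\infty(b+K(t))\int_0^L|k-h|$. Let $k\to h$ in $L^1[0,L]$. The last term tends to zero, and the first two integrands converge uniformly to those in (5). Hence $\langle f,\nu_t\rangle=\langle f,\mu_t\rangle$ for all such $f$, and $\nu_t=\mu_t$. ∎

### 3.2. Proof of part (a)

Consider the scalar system
$$K=\bigl(Y\wedge(1+D)\bigr)-b,\qquad D=D_0+g*K. \tag{9}$$
Choose $\theta>0$ with $\int_0^\infty e^{-\theta x}g(x)\,dx\le\frac12$. For fixed $T$, put $\|u\|=\sup_{0\le t\le T}e^{-\theta t}|u(t)|$. Then
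$$\|g*u\|\le\tfrac12\|u\|. \tag{10}$$

The continuous nondecreasing functions on $[0,T]$ that vanish at $0$ form a complete metric space under this norm. By the remark after (7), the map
$$D\mapsto D_0+g*\bigl((Y\wedge(1+D))-b\bigr)$$
sends this space into itself. By (10) it is a contraction. Since $T$ is arbitrary, (9) has exactly one solution on $[0,\infty)$ with $D$ continuous, nondecreasing and zero at $0$.

By (4) and Lemma 2, every solution of the fluid equations satisfies (5) and (9). This proves uniqueness.

Conversely, let $(K,D)$ solve (9), and set $\nu=\mu$ and $X=Y-D$. By (7) and (9),
$$\langle1,\nu\rangle=b+K-D=X\wedge1.$$
Thus $X\ge0$, $\nu_t\in\mathcal M$, and (2) holds. Lemma 2 gives (3) and $D(t)=\int_0^t\langle h,\nu_r\rangle\,dr$. This proves existence.

If $E$ is absolutely continuous, then $K+b$ is the minimum of the absolutely continuous functions $Y$ and $1+D$. It equals the first on $\{X\le1\}$ and the second on $\{X\ge1\}$. Two absolutely continuous functions have the same derivative a.e. on the set where they agree, which gives the formulas for $K'$. The last assertion of (a) follows from (5). ∎

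### 3.3. Averaging over service times

Let $\alpha^N$, $\mu^N$ and $D_0^N$ be built from $(\nu_0^N,K^N)$ as in (6) and (7). Then $\alpha^N=N^{-1}\sum_{j:s_j<\infty}\delta_{s_j}$.

**Lemma 3.** *Under (S) and (A), almost surely, for every $T<\infty$ and every bounded continuous $f$ on $\mathbb R$,*
$$\sup_{0\le t\le T}\bigl|\langle f,\nu^N_t-\mu^N_t\rangle\bigr|\to0.$$

*Proof.* **Coin tosses.** By (S) and the continuity of $G$, for each $N$ the variables $U_j=\bar G(v_j)/\bar G(a_j)$ are independent and uniform on $(0,1)$.

Almost surely, no $\bar G(v_j)$ is among the countably many values that $\bar G$ takes on a nondegenerate interval. On that event, for every $x$, we have $v_j>x$ if and only if $\bar G(v_j)<\bar G(x)$. Since $\bar G(a_j)=\bar G(-s_j)$, it follows that for all $t\ge0$ and all $j$ with $s_j<\infty$,
$$s_j+v_j>t\iff U_j<p(s_j,t). \tag{11}$$

For positive integers $C$ and $\ell$, put
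$$\Delta_N(C,\ell)=\max_{u,J}\frac1N\Bigl|\sum_{j\in J}\bigl(\mathbf 1\{U_j<u\}-u\bigr)\Bigr|,$$
where $u$ ranges over the grid $\{0,1/\ell,\dots,1\}$ and $J$ over the intervals of integers in $[1,CN]$.

Hoeffding's inequality [12] states that a binomial variable with $n$ trials differs from its mean by more than $y$ with probability at most $2e^{-2y^2/n}$. Hence, for $\eta>0$,
$$\mathbb P\bigl(\Delta_N(C,\ell)>\eta\bigr)\le2(\ell+1)(CN)^2e^{-2\eta^2N/C}.$$
By the Borel–Cantelli lemma, almost surely $\Delta_N(C,\ell)\to0$ for all $C$ and $\ell$. Fix an outcome for which this holds, (A) holds, and (11) holds for every $N$. The rest of the proof of Theorem 1 is deterministic.

**Blocks.** Assume $|f|\le1$ and choose an integer $C>\sup_NY^N(T)$. Every customer with $s_j\le T$ has $j\le CN$. By (6) and (11), for $t\le T$,
$$\langle f,\nu^N_t-\mu^N_t\rangle=\frac1N\sum_{j:s_j\le T}f(t-s_j)\,\xi_j,\qquad \xi_j=\mathbf 1\{U_j<p(s_j,t)\}-p(s_j,t). \tag{12}$$
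The terms with $s_j>t$ may be included because they have $p(s_j,t)=1$ and hence $\xi_j=0$.

Let $\varepsilon=1/\ell$. Since $\nu_0^N$ converges weakly on $[0,M)$, there is $L<M$ with $\nu_0^N((L,M))\le\varepsilon$ for all $N$. The terms with $s_j<-L$ therefore contribute at most $\varepsilon$ to (12) in absolute value.

By uniform continuity, we can partition $[-L,T]$ into $m$ intervals such that, for every $t\in[0,T]$, both $f(t-\cdot)$ and $p(\cdot,t)$ oscillate by at most $\varepsilon$ on each interval. The partition does not depend on $N$.

Fix $t$ and one of these intervals. By (1), the labels $j$ with $s_j$ in this interval form an interval $J$ of integers. There are grid points $u\le u'\le u+2\varepsilon$ with $u\le p(s_j,t)\le u'$ for all $j\in J$. Therefore
$$\mathbf 1\{U_j<u\}-u-2\varepsilon\;\le\;\xi_j\;\le\;\mathbf 1\{U_j<u'\}-u'+2\varepsilon\qquad(j\in J).$$
Summing gives $|\sum_{j\in J}\xi_j|\le N\Delta_N(C,\ell)+2\varepsilon|J|$. Replacing $f(t-s_j)$ by its value at one point of the interval changes the block's sum in (12) by at most $\varepsilon|J|$. Adding the $m$ blocks, we obtain
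$$\sup_{0\le t\le T}\bigl|\langle f,\nu^N_t-\mu^N_t\rangle\bigr|\le m\,\Delta_N(C,\ell)+(3C+1)\varepsilon.$$
Let $N\to\infty$ and then $\ell\to\infty$. ∎

### 3.4. Proof of part (b)

Keep the outcome fixed above, and let $X,\nu,K,D$ be the fluid solution for its data. Let $T>0$ be a continuity point of $E$; such points are arbitrarily large.

**Departures.** By (2) for the queue and (7) for $\mu^N$,
$$D^N=D_0^N+g*K^N+\langle1,\mu^N-\nu^N\rangle.$$
By (4),
$$|K^N-K|\le|D^N-D|+e_N,\qquad e_N:=|Y^N-Y|+|b^N-b|. \tag{13}$$
Subtracting $D=D_0+g*K$ and using (10) and (13), we get
$$\tfrac12\|D^N-D\|\le\|D_0^N-D_0\|+\|g*e_N\|+\|\langle1,\mu^N-\nu^N\rangle\|.$$
Each term on the right tends to zero.

- We have $D_0^N\to D_0$ pointwise, because $\nu_0^N\to\nu_0$. The functions are monotone and the limit is continuous, so the convergence is uniform on $[0,T]$.
- The $e_N$ are uniformly bounded on $[0,T]$ and tend to zero at every continuity point of $E$. Hence $\int_0^Te_N\to0$. For every $R>0$,
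$$\|g*e_N\|\le R\int_0^Te_N+\Bigl(\sup_{[0,T]}e_N\Bigr)\int_{\{g>R\}}g.$$
Let $N\to\infty$ and then $R\to\infty$.
- The third term tends to zero by Lemma 3.

Thus $D^N\to D$ uniformly on $[0,T]$. By (13), $K^N\to K$ at the continuity points of $E$ in $[0,T]$, including $T$. Together with $\nu_0^N\to\nu_0$, this gives
$$\alpha^N\to\alpha\quad\text{weakly on }(-M,T]. \tag{14}$$

**Ages.** Place the idle servers at age zero, by forming the probability measures
$$\hat\nu^N_t=\nu^N_t+(1-X^N(t))^+\delta_0,\qquad \hat\nu_t=\nu_t+(1-X(t))^+\delta_0.$$
Let $f$ be bounded and Lipschitz on $\mathbb R$ and vanish on $(-\infty,0]$. Then $F(s,t)=f(t-s)p(s,t)$ is bounded, jointly continuous, and zero for $s\ge t$. By (6) and Lemma 3, uniformly in $t\le T$,
$$\langle f,\hat\nu^N_t\rangle=\int_{(-M,T]}F(s,t)\,\alpha^N(ds)+o(1),\qquad \langle f,\hat\nu_t\rangle=\int_{(-M,T]}F(s,t)\,\alpha(ds).$$
The second integral is continuous in $t$. If $t_N\to t$ in $[0,T]$, then $F(\cdot,t_N)\to F(\cdot,t)$ boundedly and uniformly on compact subsets of $(-M,T]$. So (14) gives $\langle f,\hat\nu^N_{t_N}\rangle\to\langle f,\hat\nu_t\rangle$.

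Every bounded Lipschitz function on $[0,M)$ is a constant plus the restriction of such an $f$. Hence $\hat\nu$ is weakly continuous, and $\hat\nu^N_{t_N}\to\hat\nu_t$ weakly whenever $t_N\to t$. Equivalently, $\hat\nu^N$ converges to the continuous path $\hat\nu$ uniformly on $[0,T]$ in the bounded-Lipschitz norm, which metrises weak convergence.

**Conclusion.** By (A) there are increasing homeomorphisms $\gamma_N$ of $[0,\infty)$ such that $\gamma_N\to\mathrm{id}$ and $Y^N\circ\gamma_N\to Y$ locally uniformly. Since $D$ and $\hat\nu$ are continuous, also $D^N\circ\gamma_N\to D$ and $\hat\nu^N\circ\gamma_N\to\hat\nu$ locally uniformly. Finally,
$$X^N=Y^N-D^N,\qquad \nu^N=\hat\nu^N-(1-X^N)^+\delta_0.$$
Therefore $(X^N,\nu^N)\circ\gamma_N\to(X,\nu)$ locally uniformly. This is convergence of the pair in the $J_1$ topology, and Theorem 1 is proved. ∎

## 4. Supplement: convergence to equilibrium

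Equation (9) also gives the long-time result, Theorem 3.6 of [1]. For general initial data, [1] assumes that $g$ is directly Riemann integrable, and [2, Theorem 3.9] assumes a second moment in the critical case. Neither is needed below. Long and Zhang [11] study the residual-time model with abandonment under a finite mean, also starting from the convolution equation.

**Theorem 4.** *Let $G$ have a density and mean $1$, and let $E(t)=\lambda t$ with $\lambda>0$. Put $c=\lambda\wedge1$, $m(t)=\int_0^t\bar G$ and $\nu_*(dx)=\bar G(x)\,dx$.*

1. *If $x_0=0$, then $\langle1,\nu_t\rangle=1\wedge\lambda m(t)$, which increases to $c$. If also $\lambda\le1$, then $X=\lambda m$, and $\nu_t(dx)=\lambda\bar G(x)\mathbf 1\{x<t\}\,dx$ increases to $\lambda\nu_*$.*
2. *For all initial data, $\nu_t\to c\,\nu_*$ weakly as $t\to\infty$.*

Theorem 3.6(1) of [1] asserts $X(t)=\langle1,\nu_t\rangle\uparrow1$. As printed, that holds only for $\lambda=1$, and part 1 is the corrected statement.

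*Proof.* Put $Q=(X-1)^+=Y-b-K$, which is continuous. Substituting $K(t)=Q(0)+\lambda t-Q(t)$ in (9) gives Reed's equation
$$X=z+\lambda m+g*Q,\qquad z:=b-D_0+Q(0)\bar G. \tag{15}$$
Here $z\ge0$ and $z(t)\to0$.

Suppose $x_0=0$, so that $z=0$. If $\lambda m(T)\le1$, then $Q\le g*Q$ on $[0,T]$, and (10) forces $Q=0$ there. On that interval $X=\lambda m$ and $K=E$. Where $\lambda m>1$, (15) gives $X>1$. Together with (5), this proves part 1.

For part 2, we first show that $\langle1,\nu_t\rangle\to c$. For $\lambda\ge1$ this follows from $X\ge\lambda m$. For $\lambda<1$, (15) gives $\eta>0$ and $t_0$ with $Q\le(g*Q-\eta)^+$ on $[t_0,\infty)$. A positive maximum of $Q$ over $[0,T]$ therefore cannot be attained after $t_0$, so $Q$ is bounded. Then $q=\limsup_{t\to\infty}Q(t)$ satisfies $q\le(q-\eta)^+$. Thus $q=0$ and $X(t)\to\lambda$.

From now on convolutions are on $\mathbb R$. We use the Wiener–Pitt Tauberian theorem [13, Chapter II]:

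> Let $w\in L^1(\mathbb R)$ have integral $1$ and a nowhere vanishing Fourier transform. Let $u$ be bounded and uniformly continuous. If $(w*u)(t)\to a$ as $t\to+\infty$, then $u(t)\to a$.

Take $w=\bar G\,\mathbf 1_{[0,\infty)}$. For $\xi\ne0$ its transform is $(\hat g(\xi)-1)/(i\xi)$. This is nonzero, because the characteristic function $\hat g$ of a density has modulus less than $1$ away from $0$.

Let $\kappa=dK$. By (5), for $t\ge0$,
$$(w*\kappa)(t)=\langle1,\nu_t\rangle-\bigl(b-D_0(t)\bigr),$$
which lies in $[0,1]$ and tends to $c$. In particular, $\kappa([t-\delta,t])\le1/\bar G(\delta)$ for all $t$, whenever $0<\delta<M$.

Hence, for $\rho\in C_c(\mathbb R)$, the function $u=\rho*\kappa$ is bounded and uniformly continuous. Also $w*u=\rho*(w*\kappa)\to c\int\rho$. The Tauberian theorem gives $(\rho*\kappa)(t)\to c\int\rho$.

Apply this to $\rho=f\bar G$ with $f\in C_c(0,M)$. The first term of (5) tends to zero, so $\langle f,\nu_t\rangle\to c\langle f,\nu_*\rangle$. The total masses converge to $c=c\,\nu_*((0,M))$, so the convergence is weak on $[0,M)$. ∎
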